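\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mn}{\mathsf M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Optimal universal bounds for means of eigenvalues of abstract Schr\"odinger operators and the Dirichlet Laplacian}
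\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrell and Stubbe bounded the power mean of order $p\le3$ of the first $n$ eigenvalues by a Weyl-sharp multiple of their geometric mean. For the Dirichlet Laplacian on any bounded open set in $\R^d$ we prove the same inequality for $p\le 3+cd^{1/3}$, and we show that the Weyl-normalized power means are nonincreasing in the exponent on $(-d/2,cd^{1/3}]$. Here $c>0$ is absolute, and the order $d^{1/3}$ is optimal. For abstract Schr\"odinger operators we determine the best constant for every pair of exponents. In that class the Weyl-sharp range found by Harrell and Stubbe is exact.
\end{abstract}

\section{Introduction}

The Dirichlet eigenvalues of a Euclidean domain obey inequalities in which the domain enters only through its dimension \cite{PPW,As}. The central one is due to Yang \cite{Ya}. Harrell and Stubbe \cite{HS97} derived it from a trace identity for commutators, and their method has led to abstract versions \cite{LePa,AsHe,St} and to differential inequalities for Riesz means \cite{HaHe}. We use the setting of \cite{HS}, with the averaging over coordinates built in.

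\begin{definition}\label{def}
Let $H$ be self-adjoint, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$ and an orthonormal eigenbasis $\{\phi_j\}$. It is an \emph{abstract Schr\"odinger operator of index} $\nu=2\gamma/\beta$, where $\beta,\gamma>0$, if there are finitely many self-adjoint operators $G_i$, mapping each $\phi_j$ into the domain of $H$, such that
\[
\tfrac12\sum_i[G_i,[H,G_i]]=\gamma,\qquad -\sum_i[H,G_i]^2\le\beta H
\]
as quadratic forms on the span of the $\phi_j$.
\end{definition}

A bound $\beta H+\alpha$ is reduced to this one by shifting $H$. The Dirichlet Laplacian in $\R^d$ has $G_i=x_i$ and $\nu=d/2$.

Write $\Mn_r(n)=(\frac1n\sum_{j\le n}\lambda_j^r)^{1/r}$ and $W_r=(1+r/\nu)^{1/r}$ for $r>-\nu$. At $r=0$ these are the geometric mean and $e^{1/\nu}$. The theorem on moments in \cite{HS} states that
\begin{equation}\label{HS}
W_p\,\Mn_p(n)\le W_q\,\Mn_q(n)\qquad\text{for all }n
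\end{equation}
when $0\le q<p$, $q\le1$ and $p+q\le3$. For the Dirichlet Laplacian both sides are asymptotic to $\lambda_n$ by Weyl's law, so the constant is sharp. We know of no later enlargement of this range. We ask how far \eqref{HS} extends, and what replaces it where it fails.

In Sections 2 and 3 we answer both questions for abstract operators. We find the best constant in $\Mn_p(n)\le K\,\Mn_q(n)$ for all $p>q>-\nu$, and it equals $W_q/W_p$ exactly when $q\le1$ and $p+q\le3$ (Theorem~\ref{best}).

The Dirichlet Laplacian does better. Our main result, Theorem~\ref{main}, extends \eqref{HS} to exponents of order $d^{1/3}$ and shows that the ball allows no larger order. By Theorem~\ref{best} this cannot follow from Yang's inequality. It rests on a new inequality for Riesz means, proved in Section 4, by which the deficit in Yang's inequality dominates its own integral. We do not compute the absolute constants, nor the exact end of the range in a fixed dimension.

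A threshold of order $d^{1/3}$ also appears in recent work of Huang, Song, Zhou and Zou \cite{HSZZ} on power means of $\lambda_2/\lambda_1,\dots,\lambda_{d+1}/\lambda_1$. Their inequality concerns the first cluster of eigenvalues and is saturated by the ball; we do not use it.

\section{Abstract trace inequalities}

Throughout we put
\[
h=1+\frac2\nu,\qquad \cD f=f+\frac{xf'}{\nu},\qquad \ell_r(x)=\frac{x^r-1}{r},\quad \ell_0=\log,\qquad c_r=(r-1)(r-2).
\]
Then $\ell_r'''=c_rx^{r-3}$, $\cD\ell_r(x)=\ell_r(W_rx)$, and $\ell_q\le\ell_p$ for $q<p$. Yang's inequality, valid for every operator in Definition~\ref{def} \cite{Ya,HS97,HS}, is
\begin{equation}\label{Yang}
Y(z):=\sum_j(z-\lambda_j)_+(h\lambda_j-z)\ge0\qquad(z>0).
\end{equation}
The summand is $-\cD(z-\cdot)_+^2$ evaluated at $\lambda_j$. Let $T\in[\lambda_n,\lambda_{n+1}]$, and let $F\in C^2(0,T]$ be piecewise $C^3$ with $F'(T)=0$. Taylor's formula at $T$ gives
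\begin{equation}\label{Taylor}
\sum_{j\le n}\cD F(\lambda_j)=nF(T)-\tfrac12F''(T)Y(T)+\tfrac12\int_0^TF'''(z)Y(z)\,dz .
\end{equation}
We first show that \eqref{Yang} is all that the commutator relations say about finitely many eigenvalues.

\begin{theorem}\label{real}
Let $0<\lambda_1\le\dots\le\lambda_n$ satisfy \eqref{Yang} for $z\le\lambda_n$. Then they are the first $n$ eigenvalues of an abstract Schr\"odinger operator of index $\nu$ with bounded $G_i$.
\end{theorem}

\begin{proof}
Let $t_1<\dots<t_k$ be the distinct values and $m_l$ their multiplicities. Let $b_i$ be the largest zero of $Y_i(z)=\sum_{l\le i}m_l(z-t_l)_+(ht_l-z)$. For $i<k$ we have $t_{i+1}\le b_i\le ht_i$. Hence $Y_{i+1}(b_i)\ge0$ and $b_i\le b_{i+1}$. After increasing $m_k$, which is harmless, we also have $b_k>t_k$.

We claim that on $(0,b_i]$
\[
Y_i(z)=\sum_{s<t}c_{st}(z-s)_+(t-z)_+,\qquad c_{st}\ge0,\quad s,t\in\{t_1,\dots,t_i,b_i\}.
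\]
This is clear for $i=1$. Given it for $i$, write $b_i=\vartheta t_{i+1}+(1-\vartheta)b_{i+1}$ and replace $(b_i-z)_+$ by $\vartheta(t_{i+1}-z)_++(1-\vartheta)(b_{i+1}-z)_+$. The new sum $Z$ equals $Y_{i+1}$ up to $t_{i+1}$. On $[t_{i+1},b_{i+1}]$ the quadratic $Y_{i+1}-Z$ vanishes at both ends. It is concave, because $Z''=-2(1-\vartheta)(m_1+\dots+m_i)$ there. This proves the claim.

Take $i=k$, put $c_{ts}=c_{st}$, and compare the jumps of $Y_k''$ and $Y_k'$ at $t=t_l$:
\[
\sum_sc_{st}\operatorname{sgn}(s-t)=m_l,\qquad \sum_sc_{st}|s-t|=(h-1)m_lt .
\]
Fix an integer $J\ge3/(h-1)$. Form a graph with $m_l$ vertices at height $t_l$ and $J\sum m_l$ vertices at height $b_k$. Spread the weight $c_{st}$ equally over all edges between heights $s$ and $t$. From each vertex at height $b_k$ grow an infinite binary tree, with generation $r$ at height $b_k(1+1/J)^r$. Give the two upward edges at a tree vertex equal weights, whose sum exceeds the downward weight by $1$. These weights are at most $1$. Writing $\lambda(v)$ for the height, we have at every vertex
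\[
\sum_uc_{uv}\operatorname{sgn}(\lambda(u)-\lambda(v))=1,\qquad \sum_uc_{uv}|\lambda(u)-\lambda(v)|\le(h-1)\lambda(v).
\]
Let $H$ be multiplication by the height. The degrees are bounded, so the edges split into finitely many matchings. Let $G_i$ have the entries $(c_{uv}/|\lambda(u)-\lambda(v)|)^{1/2}$ on the $i$th matching and zero elsewhere. Then $\frac12\sum[G_i,[H,G_i]]$ and $-\sum[H,G_i]^2$ are diagonal, and their entries are the two sums just displayed.
\end{proof}

Call a probability measure $\mu$ on $(0,T]$ \emph{admissible} if $\int(z-x)_+(hx-z)\,d\mu\ge0$ for $z\le T$. Let $\Mn_r(\mu)$ be its power means and $R(\mu)=\Mn_p(\mu)/\Mn_q(\mu)$. Let $K(p,q)$ be the supremum of $\Mn_p(n)/\Mn_q(n)$ over all $n$ and all operators of index $\nu$.

\begin{corollary}\label{lower}
If $\mu$ is admissible and $\Mn_q(\mu)>0$, then $K(p,q)\ge R(\mu)$.
\end{corollary}

\begin{proof}
Translate $\mu$ by $\eta>0$, and let $[x_0,x_1]$ be the convex hull of the new support. Translation adds $(h-1)\eta(z-x)_+$ to the integrand, so the defining inequality becomes strict for $hx_0\le z\le x_1$. For $z\le hx_0$ it holds for every measure on $[x_0,x_1]$. It therefore persists for empirical measures on $[x_0,x_1]$ that are weakly close to the translate. Apply Theorem~\ref{real}, pass to the limit, and let $\eta\to0$.
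\end{proof}

\section{Inequalities for moments of eigenvalues}

The extremal distributions follow Weyl's law except for one gap. For $s,t\in[0,1]$ and $T\ge h$ put $g=2s/\nu$, $\rho=1+g$, and
\begin{align*}
\mu_{s,t}&=(1-t)\big[(1-s)\nu x^{\nu-1}1_{(0,1)}\,dx+s\delta_1\big]+t\delta_\rho,\\
\sigma_T&=(h/T)^\nu\Big[\frac{h\delta_1+\delta_h}{h+1}+\nu h^{-\nu}x^{\nu-1}1_{(h,T)}\,dx\Big].
\end{align*}
In particular $\Mn_r(\mu_{s,t})^r=(1-t)\frac{\nu+sr}{\nu+r}+t\rho^r$. These measures are admissible. This follows from $\nu x^{\nu-1}\cD f=(x^\nu f)'$ and from the identities
\begin{gather}
\int\cD f\,d\mu_{s,t}=(1-t)\big[f(1)+\tfrac g2f'(1)\big]+t\,\cD f(\rho),\label{mu}\\
h\,\cD Q(1)+\cD Q(h)=(h+1)Q(h)\qquad\text{for quadratic }Q.\label{quad}
\end{gather}

\begin{theorem}\label{best}
For all $p>q>-\nu$, the constant $K(p,q)$ is the maximum of $R$ over the measures $\mu_{s,t}$ and $\sigma_T$. The $\sigma_T$ are needed only if $1<q<p<2$. Moreover:
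\begin{enumerate}
\item[(a)] $K(p,q)=W_q/W_p$ if and only if $q\le1$ and $p+q\le3$.
\item[(b)] If $q\ge1$ and $p\ge2$, then
$\displaystyle K(p,q)=\max_{0\le t\le1}\frac{(1-t+th^p)^{1/p}}{(1-t+th^q)^{1/q}}$.
\end{enumerate}
\end{theorem}

The constant in (b) is Specht's bound \cite{Sp} for numbers confined to $[1,h]$.

\begin{proof}
\emph{Step 1: a criterion.} For one of our measures $\mu$ let
$\psi(x)=\ell_p(x/\Mn_p(\mu))-\ell_q(x/\Mn_q(\mu))$. This function first decreases and then increases, and
\begin{equation}\label{psi}
\int\psi\,d\mu=\int x\psi'\,d\mu=0 .
\end{equation}
The first variation of $\log R$ at $\mu$ is that of $\int\psi\,d\mu$ with $\psi$ held fixed. Suppose that for some $T$ and some $F$ as in \eqref{Taylor}
\begin{equation}\label{cert}
\psi\le\cD F\ \text{ and }\ F'''\le0\ \text{ on }(0,T],\qquad F(T)=F'(T)=0\le F''(T).
\end{equation}
Scale any operator so that $\lambda_n=T$. Then $\sum_{j\le n}\psi(\lambda_j)\le0$, that is,
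$\ell_p(\Mn_p(n)/\Mn_p(\mu))\le\ell_q(\Mn_q(n)/\Mn_q(\mu))$.
Since $\ell_q\le\ell_p$, this and Corollary~\ref{lower} give $K(p,q)=R(\mu)$.

\emph{Step 2: proof of} (a). For $\mu_{0,0}$ we have $R=W_q/W_p$ and $\psi=\cD F$ with $F=\ell_p-\ell_q$. If $q\le1$, then on $(0,1]$
\begin{equation}\label{third}
F'''=c_px^{p-3}-c_qx^{q-3}\le(p-q)(p+q-3)x^{p-3}.
\end{equation}
So \eqref{cert} holds with $T=1$ if also $p+q\le3$. This is the argument of \cite{HS}.

If $p+q>3$, take $t/(1-t)=s/\rho$ with $s$ small. Formula \eqref{mu} for $f=\ell_r(\cdot/\rho)$ gives $\ell_r(W_r\Mn_r/\rho)=c_rg^3/12+O(g^4)$. As $c_p>c_q$, we get $R(\mu_{s,t})>W_q/W_p$.

If $1<r<2$, then for $\sigma_T$
\[
\ell_r(W_r\Mn_r/T)=\frac{c_rh^{\nu+1}}{2(h+1)}\,T^{-\nu-r}\int_1^h(x-1)(h-x)x^{r-3}dx<0.
\]
So for $1<q<p<2$ the ratio $R(\sigma_T)$ tends to $W_q/W_p$ from above as $T\to\infty$. This proves (a).

From now on $f$ is the solution of $\cD f=\psi$ in the span of $1,\ell_p,\ell_q$. Thus $f'=A_px^{p-1}-A_qx^{q-1}$ with $A_p,A_q>0$.

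\emph{Step 3: $p+q>3$ and $p\ge2$.} Let $\mu=\mu_{s,t}$ maximize $R$ over $[0,1]^2$. On the sides $s=0$, $t=0$ and $t=1$ one has $R\le W_q/W_p$, so $s>0$ and $0<t<1$. Varying $t$ in \eqref{mu} gives $\psi(\rho)=0=f(1)+\frac g2f'(1)$. Since $x\psi'=\cD(xf')$, the second relation in \eqref{psi} reads
\begin{equation}\label{scale}
\rho\big[(1-t)f'(1)+2t\psi'(\rho)\big]+(1-t)\big[f'(1)+gf''(1)\big]=0 .
\end{equation}
Varying $s$ shows that the first bracket is nonnegative, and zero if $s<1$. Hence there is $C\ge0$, with $C=0$ if $s<1$, such that $\tilde f=f+Cx^{-\nu}$ satisfies $\tilde f'(1)+g\tilde f''(1)=0$. The relations $\cD f=\psi$, $f(1)+\frac g2f'(1)=0$ and \eqref{scale} remain true for $\tilde f$. So the second-order Taylor polynomial of $\tilde f$ at $1$ is $Q=\kappa(\rho-x)^2$. By \eqref{psi} we have $\psi'(\rho)>0$, and then \eqref{scale} gives $\tilde f'(1)<0$ and $\kappa>0$.

Both $\tilde f'''$ and $\psi'''$ are sums of powers, in which the top coefficient is positive and all negative coefficients belong to lower powers than all positive ones. Each of them is therefore positive to the right of any point where it is nonnegative. Let $U=\cD Q-\psi=\cD(Q-\tilde f)$. If $\tilde f'''(1)\ge0$, then $Q-\tilde f$ and its derivative are negative on $(1,\infty)$, contradicting $U(\rho)=0$. Thus $\tilde f'''<0$ on $(0,1]$, and $U(1)=U'(1)=0<U''(1)$. Since $U'''=-\psi'''$, each of $U''$, $U'$, $U$ in turn is negative to the right of any point of $(1,\infty)$ where it is nonpositive. Hence $U\ge0$ on $[1,\rho]$. The function equal to $\tilde f$ on $(0,1]$ and to $Q$ on $[1,\rho]$ satisfies \eqref{cert}.

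For (b), suppose that $q\ge1$ and $s<1$. Then $f'(1)+gf''(1)=0$ and $f'''(1)<0$ give $c_p/(1+g(p-1))<c_q/(1+g(q-1))$. This is impossible, because $c_r/(1+g(r-1))$ is nonpositive on $[1,2]$ and increases from $0$ on $[2,\infty)$. So $s=1$. The remaining pair $(p,q)=(2,1)$ follows from (a) and \eqref{quad}.

\emph{Step 4: $1<q<p<2$.} Consider the curve formed by $\mu_{1,t}$, $0\le t\le1/(h+1)$, followed by $\sigma_T$, $T\ge h$. Up to normalization it is traced by adding mass at the top point $T$ of the support. By Step 2, $R$ has an interior maximum on it, and there $\psi(T)=0<\psi'(T)$. Now $\psi'''$ has one simple zero, where it turns negative. So for any quadratic $Q$ the function $U=\cD Q-\psi$ has at most four zeros, counted with multiplicity.

If $T=h$, then \eqref{psi} gives $\psi(1)=0$ and $0<-\psi'(1)\le\psi'(h)$. Take $Q=\kappa(h-x)^2$, so that $\cD Q=\kappa h(h-x)(1-x)$, with $\kappa>0$ chosen to make $U'(1)=0$. Then $U(h)=0\ge U'(h)$ and $U(x)\to+\infty$ as $x\to\infty$. The fourth zero thus lies in $[h,\infty)$, and $U\ge0$ on $(0,h]$. So $F=Q$ satisfies \eqref{cert}.

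If $T>h$, choose $\tilde f=f+Cx^{-\nu}$ with $\tilde f(T)=0$. Then $\tilde f'(T)=0<\tilde f''(T)$. Let $Q$ be the second-order Taylor polynomial of $\tilde f$ at $h$, so that $U$ has a double zero at $h$. Comparing \eqref{psi} with \eqref{quad} for $Q$ and $xQ'$ gives a double zero at $1$. By Rolle's theorem the zero of $\psi'''$ lies between two zeros of $U''$ in $(1,h)$. Hence $U''(h)>0$, $U\ge0$ and $\tilde f'''(h)<0$. On $[h,T]$ we have $(x^{\nu+3}\tilde f''')'=\nu x^{\nu+2}\psi'''<0$, so $\tilde f'''<0$ there. The function equal to $Q$ on $(0,h]$ and to $\tilde f$ on $[h,T]$ satisfies \eqref{cert}.
\end{proof}

The same construction strengthens Yang's second inequality, $\lambda_{n+1}\le h\,\Mn_1(n)$.

\begin{proposition}
For all $n$, $\lambda_{n+1}\le h\,\Mn_{1-\nu/2}(n)$. In particular, Dirichlet eigenvalues in dimension $d\ge4$ satisfy $\lambda_{n+1}\le(1+4/d)(\lambda_1\cdots\lambda_n)^{1/n}$.
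\end{proposition}

\begin{proof}
Put $q=1-\nu/2$ and scale so that $\lambda_{n+1}=h$. Let $F=-\ell_q$ on $(0,1]$, continued by its Taylor polynomial $1-x+\frac\nu4(x-1)^2$. Then $F'''\le0$, $F'(h)=0$, $F(h)=-1/\nu$, and $\cD F\ge-\cD\ell_q=-(1+q/\nu)\ell_q-1/\nu$. Now \eqref{Taylor} gives $\sum_{j\le n}\ell_q(\lambda_j)\ge0$.
\end{proof}

\section{An inequality for Riesz means}

From now on $H$ is the Dirichlet Laplacian on a bounded open set $\Omega\subset\R^d$. The eigenfunctions are real and extended by zero, and $\Delta$ is the Laplacian of $\R^d$. The symbols $\lesssim$ and $O(\cdot)$ hide only absolute constants.

\begin{theorem}\label{riesz}
For all $d\ge1$ and $z>0$,
\[
\int_0^zY(t)\,dt\lesssim d^{-1/3}\,z\,Y(z).
\]
In terms of $R_k(z)=\sum_j(z-\lambda_j)_+^k$, this says that
$zR_2-(1+\frac d6)R_3\lesssim d^{-1/3}z\,\big(2zR_1-(2+\frac d2)R_2\big)$.
\end{theorem}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues below $z$. Put
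\begin{gather*}
A=(z-H)_+,\quad B=(H-z)_+,\quad a_j=(z-\lambda_j)_+,\quad b_j=(\lambda_j-z)_+,\\
X_{kj}=\langle\phi_k,x\phi_j\rangle,\quad D_{kj}=\langle\phi_k,\nabla\phi_j\rangle,\quad m_{jk}=|D_{kj}|^2 .
\end{gather*}
Since $(H-\lambda_j)(x\phi_j)=-2\nabla\phi_j$, Parseval's identity gives the sum rules
\begin{equation}\label{rules}
\begin{gathered}
D_{kj}=\tfrac12(\lambda_j-\lambda_k)X_{kj},\qquad \sum_lD_{kl}\cdot D_{lj}=-\lambda_j\delta_{jk},\\
\sum_l(2\lambda_l-\lambda_j-\lambda_k)X_{kl}\cdot X_{lj}=2d\,\delta_{jk}.
\end{gathered}
\end{equation}
Define
\[
\tau=\tau(z)=\sum_{j\le n<k}\frac{a_jb_k}{a_j+b_k}\,m_{jk},\qquad
\Xi=\Xi(z)=\sum_{j<k}(a_j-a_k)^2m_{jk}<\infty .
\]
By \eqref{rules}, $d\,Y=\sum_{j,k}a_j(\lambda_k-\lambda_j)(\lambda_k-z)|X_{jk}|^2=4\tau$, which is the trace identity of \cite{HS97}. Also $\Xi'\ge2\tau$, so that $\int_0^zY\le2\Xi(z)/d$. It therefore suffices to prove
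\begin{equation}\label{goal}
\Xi\lesssim d^{-1/3}z\,\tau .
\end{equation}

The proof uses three lemmas. The first shows that $\Xi$ comes from eigenvalues within $O(z/d)$ of $z$. The second shows that the $\hat\phi_j$ concentrate near the spheres $|\xi|^2=\lambda_j$. The third is a trace estimate, by which such concentration makes $\Xi$ small.

For $j\le n$ we split $\nabla\phi_j=\bp_j+\bt_j$, where
\[
\bt_j=\frac{B}{a_j+B}\nabla\phi_j=-\tfrac12B(x\phi_j),\qquad \bp_j=\tfrac12(A-a_j)(x\phi_j)\in H_0^1(\Omega)^d .
\]
Put $\bq_j=(H-\lambda_j)\bp_j=(a_j-A)\nabla\phi_j$ and $g_j=\Div\bp_j+\lambda_j\phi_j$. From $\|\nabla\bp_j\|^2=\|\Div\bp_j\|^2+\|\curl\bp_j\|^2$ we get
\[
\omega_j:=\|g_j\|^2+\|\curl\bp_j\|^2=\langle\bp_j,\bq_j\rangle+\lambda_j\|\bt_j\|^2 .
\]
Since $\langle\bp_j,\bq_j\rangle\le\sum_k(a_j-a_k)m_{jk}$, symmetrization in $j,k$ gives the last two of the bounds
\begin{equation}\label{basic}
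\sum a_j\|\bt_j\|^2\le\tau,\qquad \sum a_j^2\|\bt_j\|^2\le\Xi,\qquad
\sum a_j\omega_j\le\Xi+z\tau,\qquad \sum a_j^2\omega_j\le3z\,\Xi .
\end{equation}
The first two are immediate.

\begin{lemma}\label{growth}
For $0<s<z$ we have $\Xi(z-s)\lesssim\big(\frac{z}{sd}\big)^2\,\Xi(z)$.
\end{lemma}

\begin{proof}
Let $\gamma_r(x,y)$ be the kernel of $A^r$. Transform kernels with the phase $e^{-i\xi\cdot x+i\eta\cdot y}$, and put $F_r=|\xi-\eta|\hat\gamma_r$. Then $\|F_r\|^2=2\sum_{j<k}(a_j^r-a_k^r)^2m_{jk}$. As $s^2\Xi(z-s)\le\|F_2\|^2$, it is enough to show that $d\|F_2\|\lesssim z\sqrt\Xi$.

Let $\chi(\eta)$ equal $1$ for $|\eta|\le2\sqrt z$, vanish for $|\eta|\ge3\sqrt z$, and be linear in $|\eta|$ in between. Let $\Pi$ project onto $\phi_1,\dots,\phi_n$, so that $\|(1-\chi)\Pi\|\le\frac12$. The operator $S$ with the symmetric kernel $(\nabla_x+\nabla_y)\gamma_2$ has no entries with both indices above $n$. Hence, in Hilbert--Schmidt norm, $2^{-1/2}\|S\|\le\|S\Pi\|\le\|S\chi\|+\frac12\|S\|$. Thus $\|F_2\|\le5\|\chi F_2\|$.

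The derivative $\nabla'=\nabla_\xi+\nabla_\eta$ annihilates $|\xi-\eta|$. Heisenberg's inequality $\frac d2\|u\|^2\le\|\eta u\|\,\|\nabla'u\|$ for $u=\chi F_2$ therefore gives
\[
d\|F_2\|\lesssim\|F_2\|+\sqrt z\,\big\|\chi|\xi-\eta|\hat Z\big\|,\qquad Z=(x-y)\gamma_2 .
\]
Trivially $\|F_2\|\lesssim z\sqrt\Xi$. It remains to bound the last norm by a constant times $\sqrt{z\Xi}$. The formula for $\bp_j$ gives an identity of Christoffel--Darboux type:
\[
Z=-2\sum a_j(\bp_j\otimes\phi_j-\phi_j\otimes\bp_j)
=-2(\nabla_x-\nabla_y)\gamma_1+2\sum a_j(\bt_j\otimes\phi_j-\phi_j\otimes\bt_j).
\]
On $|\xi|\le3\sqrt z$ the bound follows from the second expression, \eqref{basic}, and $\|F_1\|^2=2\Xi$.

Write $\|\cdot\|_>$ for the $L^2$ norm over $|\xi|>3\sqrt z$. We have
\[
\|\nabla\bp_j\|_>\le\sqrt{\omega_j}+\tfrac13\sqrt z\,\|\nabla\phi_j\|_>,\qquad
\sqrt z\,\|\nabla\phi_j\|_>\le\sqrt z\,\|\bt_j\|+\tfrac13\|\nabla\bp_j\|_> .
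\]
So $\sum a_j^2(\|\nabla\bp_j\|_>^2+z\|\nabla\phi_j\|_>^2)\lesssim z\Xi$ by \eqref{basic}. In this region $\chi|\xi-\eta|\le2|\xi|$. Use the first expression for $Z$, with $\phi_j\otimes\bp_j=\phi_j\otimes\nabla\phi_j-\phi_j\otimes\bt_j$. Both $\{\phi_j\}$ and $\{\nabla\phi_j\}$ are orthogonal families, so
\[
\big\||\xi|\hat Z\big\|_>^2\lesssim\sum a_j^2\big(\|\nabla\bp_j\|_>^2+z\|\nabla\phi_j\|_>^2+z\|\bt_j\|^2\big)\lesssim z\,\Xi .\qedhere
\]
\end{proof}

For the rest of this section dilate $\Omega$ so that $z=d$, and put
\[
M=C_0d^{1/3},\qquad \eps=\tau+\Xi/M^2 .
\]
Here $C_0$ is a large absolute constant, fixed at the end. No implied constant depends on it.

Iterating Lemma~\ref{growth} with a fixed large step gives $\Xi(z-s)\lesssim e^{-c's}\Xi$ for an absolute $c'>0$. The terms of $\Xi$ with $a_j>s$ add up to at most $4\Xi(z-s/2)$. So for large $C_0$
\begin{equation}\label{star}
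\Xi_*:=\sum_{j<k}a_je^{2a_j/M}(a_j-a_k)^2m_{jk}\lesssim\Xi\le M^2\eps .
\end{equation}
For a function $f(E)$ write $\langle f\rangle_j=\int f(|\xi|^2-\lambda_j)|\hat\phi_j(\xi)|^2d\xi$. Note that $\langle E\rangle_j=0$. Let $\zeta(E)=\min(1,E^2/M^2)$.

\begin{lemma}\label{conc}
We have
\[
\sum a_j\langle\zeta\rangle_j\lesssim\frac\eps M,\qquad
\sum\Big(a_j+\frac{a_j^2}M\Big)\langle|E|\zeta\rangle_j\lesssim d^{1/3}\eps,\qquad
\sum a_j^2\langle\zeta\rangle_j\lesssim\Big(\frac1d+\frac1M\Big)\eps .
\]
\end{lemma}

\begin{proof}
We collect the eigenfunctions into one vector, and construct a matrix harmonic oscillator in which this vector has energy $O(\eps)$.

\emph{Step 1: the oscillator.} Let $\Psi(a)=M(e^{a/M}-1)$, $\Psi_j=\Psi(a_j)$ and $\Psi_j'=\Psi'(a_j)$. Then $\theta_j:=\Psi_j/\Psi_j'\le\min(a_j,M)$. Put
\[
w_j=\sqrt{\theta_j}\,\Psi_j',\qquad \Phi=(w_j\phi_j)_{j\le n}\in H_0^1(\Omega;\mathbb C^n),
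\]
and note that
\begin{equation}\label{weights}
a_j\le w_j^2\le a_je^{2a_j/M},\qquad a_j^2\le\theta_jw_j^2\le Mw_j^2 .
\end{equation}
Let $\iota_{jk}=1$ if $|a_j-a_k|\le M$, and $\iota_{jk}=0$ otherwise. Define $n\times n$ matrices
\[
\theta=\operatorname{diag}(\theta_j),\qquad \cX^{(r)}_{jk}=\tfrac12\iota_{jk}(a_j-a_k)^r\sqrt{\theta_j\theta_k}\,X_{jk},\qquad \cA(x)=\cX^{(0)}-\tfrac12\theta x .
\]
On $L^2(\R^d;\mathbb C^n)$ consider $\mathcal E=-\Delta-\operatorname{diag}(\lambda_j)$ and
\[
\cB_0=\nabla-\cA,\quad \cB_1=\cX^{(1)}+\theta\cA,\quad \cB_r=\cX^{(r)}\ (r\ge2),\qquad
\cN=\sum_{r\ge0}(2M)^{-2r}\cB_r^*\cdot\cB_r\ge0 .
\]
The series converges because $\cX^{(r)}$ grows at most like $M^r$. We write $\cN[\cdot]$ for the quadratic form. The components of $\cA$ are symmetric, so
\begin{equation}\label{B0}
\cB_0^*\cdot\cB_0=-\Delta+\cA\cdot\cA-\tfrac d2\theta .
\end{equation}
Hence $\cN=\mathcal E+\cV$, where $\cV(x)$ is a symmetric matrix polynomial of degree two. Direct computation gives
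\[
[\mathcal E,\cB_0]=-\cB_1-\theta\cB_0,\qquad
[\mathcal E,\cB_1]=\cB_2+\theta\cB_1+\theta^2\cB_0,\qquad
[\mathcal E,\cB_r]=\cB_{r+1}\ (r\ge2).
\]
As $0\le\theta\le M$, the Cauchy--Schwarz inequality yields, for Schwartz functions $u$,
\begin{equation}\label{comm}
|\langle u,[\mathcal E,\cV]u\rangle|=|\langle u,[\mathcal E,\cN]u\rangle|\lesssim M\,\cN[u].
\end{equation}

\emph{Step 2: $\cN[\Phi]\lesssim\eps$.} Let $j\le n$, let $k$ be arbitrary, and put $\bar a=\max(a_j,a_k)$. The coefficient of $\phi_k$ in $(\cB_0\Phi)_j-w_j\bt_j$ is
\[
\tfrac12\sqrt{\theta_j}\,X_{jk}\big[\Psi_j+\Psi_j'(a_k-a_j)-\iota_{jk}\Psi_k\big].
\]
The bracket is $O\big((a_j-a_k)^2e^{\bar a/M}/M\big)$. This follows from Taylor's theorem, together with $\Psi_k\le Me^{\bar a/M}$ when $\iota_{jk}=0$. Also $|a_j-a_k||X_{jk}|\le2|D_{kj}|$. So the squares of these coefficients add up to $O(\Xi_*/M^2)$. Treating $a_j\le M$ and $a_j>M$ separately, we get $\sum w_j^2\|\bt_j\|^2\lesssim\tau+\Xi_*/M^2$. Thus $\|\cB_0\Phi\|^2\lesssim\eps$.

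The corresponding coefficient of $(\cB_1+\theta\cB_0)\Phi=(\cX^{(1)}+\theta\nabla)\Phi$ is $\sqrt{\theta_j}(\Psi_j-\iota_{jk}\Psi_k)D_{kj}$. For $r\ge2$, that of $\cB_r\Phi$ is $-\sqrt{\theta_j}\,\iota_{jk}(a_j-a_k)^{r-1}\Psi_kD_{kj}$. In both cases, with $r=1$ in the first, the modulus is at most $M^{r-1}\sqrt{a_j}\,e^{\bar a/M}|a_j-a_k||D_{kj}|$. By \eqref{star}, $\|\cB_r\Phi\|^2\lesssim M^{2r}\eps$ for all $r$, which proves the claim.

\emph{Step 3: two evolutions.} For $0\le s\le1/M$ put $u_s=e^{is\mathcal E}\Phi$ and $v_s=e^{-is\cV}\Phi$. If $\Phi$ is replaced by an element of $C_c^\infty(\Omega)$, then \eqref{comm} and Gronwall's lemma give $\cN[u_s]+\cN[v_s]\lesssim\cN[\Phi]$. Moreover $|\frac d{ds}\langle u_s,v_s\rangle|=|\cN[u_s,v_s]|\lesssim\cN[\Phi]$. Under approximation of $\Phi$ in $H^1_0(\Omega)$ both evolutions converge in the norm $\|u\|_{H^1}+\|xu\|$. Hence
\[
\cN[u_s]+\cN[v_s]\lesssim\eps,\qquad \langle u_s,v_s\rangle=\|\Phi\|^2+O(s\eps).
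\]
Since $\cV$ is a multiplication operator, $v_s$ stays in $H_0^1(\Omega)$. The eigenvalue equations therefore give $\langle\Phi,\cV v_s\rangle=\cN[\Phi,v_s]$, and so $\langle v_s,\Phi\rangle=\|\Phi\|^2+O(s\eps)$. It follows that $\|u_s-v_s\|^2+\|\Phi-v_s\|^2\lesssim s\eps$. Expanding $\langle u_s-v_s,\Phi-v_s\rangle$, we obtain
\begin{equation}\label{char}
\Big|\int(e^{isE}-1)\,d\mu(E)\Big|\lesssim s\eps,\qquad\text{where }\int f\,d\mu=\sum w_j^2\langle f\rangle_j .
\end{equation}

\emph{Step 4: conclusion.} Average the real part of \eqref{char} over $s\in[0,1/m]$. This gives $\int\min(1,E^2/m^2)\,d\mu\lesssim\eps/m$ for all $m\ge M$, and the first bound follows from \eqref{weights}. Since $\mu$ is supported in $[-d,\infty)$, it also gives $\int_{E<0}|E|\zeta\,d\mu\lesssim\eps\log(2+d)$.

The function $\zeta_1(E)=1-\frac ME\sin\frac EM$ is comparable to $\zeta$. As $\int E\,d\mu=0$, the imaginary part of \eqref{char} at $s=1/M$ shows that $\int E\zeta_1\,d\mu=O(\eps)$. Thus $\int|E|\zeta\,d\mu\lesssim\eps\log(2+d)$, which implies the second bound.

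Finally let $y=u_s-\Phi$. By \eqref{B0},
\[
\tfrac d2\langle y,\theta y\rangle=\|\nabla y\|^2+\|\cA y\|^2-\|\cB_0y\|^2\le3\|\nabla y\|^2+\cN[y].
\]
The average of $|e^{isE}-1|^2$ over $s\in[0,1/M]$ is $2\zeta_1(E)$. So
\[
d\sum\theta_jw_j^2\langle\zeta_1\rangle_j\lesssim\int(E+d)\zeta_1\,d\mu+\eps\lesssim(1+d/M)\eps ,
\]
and \eqref{weights} gives the third bound.
\end{proof}

\begin{lemma}\label{trace}
Let $\br_j=a_j\bq_j+2a_j^2\bt_j$. For every bounded real symmetric operator $\cC$ on $L^2(\Omega)$,
\begin{multline*}
\Big|\sum a_j\big(\langle\nabla\phi_j,\cC\nabla\phi_j\rangle-\lambda_j\langle\phi_j,\cC\phi_j\rangle\big)\Big|
\lesssim\|\cC\|\tau+(\Xi+z\tau)^{1/2}\Big(\sum a_j\|\cC\phi_j\|^2\Big)^{1/2}\\
+\Big|\sum a_j\langle\bt_j,\cC\nabla\phi_j\rangle\Big|+\Big|\sum\langle\br_j,[x,\cC]\phi_j\rangle\Big| .
\end{multline*}
\end{lemma}

\begin{proof}
Let $L=\sum_j(\br_j\otimes\phi_j-\phi_j\otimes\br_j)$ and $\mathcal O=\sum_i[x_i,L_i]$. These operators have finite rank, and $|\operatorname{tr}\cC\mathcal O|=2|\sum\langle\br_j,[x,\cC]\phi_j\rangle|$. We compute $\mathcal O$ in the eigenbasis.

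Write $(u,v,w)=(z-\lambda_k,z-\lambda_l,z-\lambda_j)$ and $f_r(u)=u_+^r$, and use square brackets for divided differences. The definitions give
\[
L_{kj}=(u-w)\kappa(u,w)X_{kj},\qquad \kappa(u,w)=\tfrac32(u_+^2+w_+^2)-f_3[u,w].
\]
Since $\kappa(u,u)=0$, the last sum rule in \eqref{rules} shows that $\kappa(u,w)\sum_l(u+w-2v)X_{kl}\cdot X_{lj}=0$. Adding this to $\mathcal O_{kj}$, we find
\begin{equation}\label{O}
-\tfrac14\mathcal O_{kj}=\sum_l\Big(\tfrac32f_2[u,v]+\tfrac32f_2[v,w]-2f_3[u,v,w]\Big)D_{kl}\cdot D_{lj}.
\end{equation}
Define symmetric functions $e$ of two and of three variables as follows. They vanish when all arguments are positive or all are nonpositive, and for $a,a'>0$, $b,b'\ge0$
\[
e(a,-b)=\frac{ab}{a+b},\quad e(a,a',-b)=\frac{aa'b}{(a+b)(a'+b)},\quad e(a,-b,-b')=\frac{abb'}{(a+b)(a+b')}.
\]
Checking each pattern of signs gives
\begin{align*}
f_2[u,v]&=u_++v_+-e(u,v),\\
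f_3[u,v,w]&=u_++v_++w_+-e(u,v)-e(v,w)-e(u,w)+e(u,v,w).
\end{align*}
The coefficient in \eqref{O} is therefore
\[
\big\{v_+-\tfrac12(u_++w_+)+2e(u,w)\big\}+\tfrac12e(u,v)+\tfrac12e(v,w)-2e(u,v,w).
\]
By \eqref{rules} the part in braces contributes $\sum a_j(\lambda_j\phi_j\otimes\phi_j-\nabla\phi_j\otimes\nabla\phi_j)$, with vector indices contracted. Its trace against $\cC$ is, up to sign, the sum to be estimated. We now bound the traces of the other parts.

We have $\sum_lD_{kl}\cdot\langle\phi_l,\bt_j\rangle=-\langle\nabla\phi_k,\bt_j\rangle=-\langle\phi_k,g_j\rangle$. So $e(v,w)$ contributes
\[
-\sum a_j(g_j\otimes\phi_j+\nabla\phi_j\otimes\bt_j),
\]
and $e(u,v)$ contributes the transpose. By \eqref{basic} their traces against $\cC$ obey the stated bound.

Split $e(u,v,w)$ according to the signs of $(u,v,w)$. The patterns $(+,-,+)$ and $(-,+,-)$ give negative semidefinite operators of total trace $-\tau$, so they contribute at most $\|\cC\|\tau$. The patterns $(-,-,+)$ and $(-,+,+)$ give operators $\sum_{j\le n}y_j\otimes\phi_j$, and the two remaining patterns give their transposes. It suffices to show that $\sum\|y_j\|^2/a_j\le\Xi+z\tau$.

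For $(-,-,+)$ we have $y_j=-a_jB(a_j+B)^{-1}g_j$, and \eqref{basic} applies. For $(-,+,+)$, only indices with $b_k>0$ occur, and
\[
\langle\phi_k,y_j\rangle=\frac{a_j}{a_j+b_k}\sum_{l\le n}a_l\langle\phi_k,\bt_l\rangle\cdot D_{lj}.
\]
The map $(\mathbf c_l)_{l\le n}\mapsto(\sum_l\mathbf c_l\cdot D_{lj})_{j\le n}$ is the adjoint of $\Pi\nabla\Pi$, so its norm is at most $\sqrt z$. Also $a_j/(a_j+b_k)^2\le1/b_k$. Hence
\[
\sum_j\frac{\|y_j\|^2}{a_j}\le z\sum_{l\le n<k}\frac{a_l^2b_k}{(a_l+b_k)^2}\,m_{lk}\le z\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
Choose a smooth nondecreasing function $\varphi$ with $\varphi'=1$ on $[z-M,z]$, $\varphi'\le1$, $|\varphi|\lesssim M$ and $|\varphi''|\lesssim1/M$. We apply Lemma~\ref{trace} to
\[
\cC=1_\Omega\,\varphi(-\Delta)\,1_\Omega-\varphi(H).
\]
Call a quantity \emph{negligible} if it is $O(C_0^{-1/2}M^2\eps)$. Since $M\ge C_0$, the quantities $M\tau$ and $\Xi_*/M$ are negligible. Since $d=M^3/C_0^3$, Lemma~\ref{conc} gives
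\begin{equation}\label{grad}
\sum(a_j+a_j^2)\big\|\zeta(-\Delta-\lambda_j)^{1/2}\nabla\phi_j\big\|^2\le\sum(a_j+a_j^2)\langle(d+|E|)\zeta\rangle_j\lesssim M^2\eps/C_0 .
\end{equation}
We shall use that
\[
|\varphi(\lambda_j+E)-\varphi(\lambda_j)|\lesssim M\zeta(E)^{1/2},\qquad |\varphi'(\lambda_j+E)-\varphi'(\lambda_j)|\lesssim\zeta(E)^{1/2}.
\]

The sum on the left in Lemma~\ref{trace} equals
\[
\sum_ja_j\big\langle E\,(\varphi(\lambda_j+E)-\varphi(\lambda_j))\big\rangle_j-\sum_{j<k}(a_j-a_k)(\varphi(\lambda_k)-\varphi(\lambda_j))m_{jk}.
\]
The first sum is $\lesssim\sum a_j\langle(M^2+M|E|)\zeta\rangle_j$, which is negligible by Lemma~\ref{conc}. In the second all terms are nonnegative, and those with $a_j\le M$ are at least $(a_j-a_k)^2m_{jk}$. So the second sum is at least $\Xi-\Xi_*/M$. We show that the four terms on the right in Lemma~\ref{trace} are negligible.

The first is $O(M\tau)$. For the second, $\sum a_j\|\cC\phi_j\|^2\lesssim M\eps$ by Lemma~\ref{conc}, and $(\Xi+d\tau)M\eps\le2M^4\eps^2/C_0$.

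In the third, subtract $\varphi(\lambda_j)$ from both parts of $\cC$. The part with $\varphi(H)$ is $O(M\tau)$. The part with $\varphi(-\Delta)$ is $\lesssim\sqrt\tau\,M(M^2\eps/C_0)^{1/2}$ by \eqref{basic} and \eqref{grad}.

For the fourth we have, on $\Omega$,
\[
\tfrac12[x,\cC]\phi_j=\big(\varphi'(-\Delta)-\varphi'(\lambda_j)\big)\nabla\phi_j+\sum_k\big(\varphi'(\lambda_j)-\varphi[\lambda_j,\lambda_k]\big)D_{kj}\phi_k,
\]
and $|\langle\phi_k,\br_j\rangle|\le3a_j|a_j-a_k||D_{kj}|$. By \eqref{grad} the first part contributes $\lesssim\sqrt\Xi\,(M^2\eps/C_0)^{1/2}$. The second contributes at most a constant times
\[
\sum_{j,k}a_j|a_j-a_k|\min\big(1,|\lambda_j-\lambda_k|/M\big)\,m_{jk}.
\]
The terms with $a_j\le\min(M,b_k)$ add up to at most $2M\tau$. In all other terms the minimum is at most $2|a_j-a_k|/M$, so they add up to $O(\Xi_*/M)$.

Thus $\Xi\lesssim C_0^{-1/2}(M^2\tau+\Xi)$. For a sufficiently large absolute $C_0$ this gives $\Xi\le M^2\tau=C_0^2d^{-1/3}z\tau$, which is \eqref{goal}.
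\end{proof}

\section{Application to the Dirichlet Laplacian}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following properties. For every $d\ge1$, every bounded open set $\Omega\subset\R^d$ and every $n$:
\begin{enumerate}
\item[(a)] The function
\[
r\mapsto\Big[\Big(1+\frac{2r}d\Big)\frac1n\sum_{j=1}^n\lambda_j^r\Big]^{1/r}
\]
is nonincreasing on $(-d/2,\,cd^{1/3}]$.
\item[(b)] Inequality \eqref{HS} holds if $-d/2<q\le0$, $p>q$ and $p+q\le3+cd^{1/3}$. In particular,
\begin{equation}\label{geo}
\Big[\Big(1+\frac{2p}d\Big)\frac1n\sum_{j=1}^n\lambda_j^p\Big]^{1/p}\le e^{2/d}\Big(\prod_{j=1}^n\lambda_j\Big)^{1/n}\qquad\text{for }0<p\le3+cd^{1/3}.
\end{equation}
\end{enumerate}
The order $d^{1/3}$ is optimal in both statements: for large $d$, the inequality in \eqref{geo} fails for the ball with $n=2$ whenever $Cd^{1/3}\le p\le d/4$.
\end{theorem}

\begin{proof}
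Scale so that $\lambda_n=1$, and take $F=\ell_p-\ell_q$ and $T=1$ in \eqref{Taylor}. The left side is $n\ell_p(W_p\Mn_p(n))-n\ell_q(W_q\Mn_q(n))$. Since $\ell_q\le\ell_p$, inequality \eqref{HS} follows once
\begin{equation}\label{suff}
\int_0^1F'''(t)Y(t)\,dt\le(p-q)Y(1).
\end{equation}

In (b) we may assume $p+q>3$, by Theorem~\ref{best}(a). Then $p>3$, and \eqref{third} gives $F'''\le(p-q)cd^{1/3}$. For small $c$, Theorem~\ref{riesz} gives \eqref{suff}.

In (a), monotonicity on $(-d/2,1]$ is contained in Theorem~\ref{best}(a). So let $1\le q<p\le cd^{1/3}$. For small $c$ this forces $d$ to be so large that Lemma~\ref{growth} gives $\Xi(z/2)\le\Xi(z)/16$ for all $z$. Then, by \eqref{goal},
\[
\int_0^1t^{-3}Y(t)\,dt\le\frac2d\sum_{k\ge0}8^{k+1}\Xi(2^{-k})\le\frac{32}d\,\Xi(1)\lesssim d^{-1/3}Y(1).
\]
For $1\le r\le p$ and $0<t\le1$ we have $\partial_r(c_rt^{r-3})\le(2p+\frac14\log\frac1t)t^{-2}\le3pt^{-3}$. Hence $F'''\le3p(p-q)t^{-3}$, and \eqref{suff} follows for small $c$.

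For the ball, $\lambda_2/\lambda_1=(j_\nu/j_{\nu-1})^2$, where $\nu=d/2$ and $j_\nu$ is the first positive zero of $J_\nu$. By \cite[10.21.40]{DLMF},
$j_\nu=\nu+\alpha_1\nu^{1/3}+\alpha_2\nu^{-1/3}+O(\nu^{-1})$ with constants $\alpha_1,\alpha_2$. Thus $\sigma:=\nu\log(j_\nu/j_{\nu-1})=1+O(\nu^{-2/3})$. For $x=p/\nu\le\frac12$ and large $\nu$,
\begin{align*}
p\log\frac{W_p\Mn_p(2)}{W_0\Mn_0(2)}&=\log\cosh(\sigma x)+\log(1+x)-x\\
&\ge\frac{\sigma^2-1}2x^2+\frac{x^3}3-\frac{3+\sigma^4}{12}x^4\ge\frac{x^3}8-O(\nu^{-2/3})x^2 .
\end{align*}
This is positive when $p\ge Cd^{1/3}$.
\end{proof}

\end{document}
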